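\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introsig}{Theorem \ref{thm:sigdif}}
\newtheorem*{introsharp}{Theorem \ref{thm:sharp}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\os}{Ozsv\'ath and Szab\'o}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfx}{\mathfrak{x}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFhat}{\widehat{HF}}
\newcommand{\Ahat}{\widehat{A}}
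\newcommand{\Bhat}{\widehat{B}}
\newcommand{\vhat}{\widehat{v}}
\newcommand{\hhat}{\widehat{h}}
\DeclareMathOperator{\Al}{Al}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sign}{sign}

\title[Band surgery, signature and square factors]{Band surgery, the signature, and square factors of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ and $K'$ be quasi-alternating knots of the same determinant, and let $\ell^2$ be the largest square dividing that determinant. We prove that if a band surgery relates $K$ and $K'$, then $|\sigma(K)-\sigma(K')|$ is a multiple of $8$ no larger than $(\ell+1)(\ell+3)$. For every odd $\ell$, all of these values occur. The case $\ell=1$ is a theorem of Moore and Vazquez. The obstruction comes from a sharp estimate on the $d$-invariants of any two L-spaces with odd order first homology that are related by a distance one surgery, and it extends to knots of different determinants.
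\end{abstract}

\maketitle

\section{Introduction}

A \emph{band surgery} changes a link in $S^3$ along an embedded rectangle which meets the link in two opposite sides: those two sides are removed and the other two are inserted. When both links are knots, the operation cannot respect orientations, and it is called \emph{non-coherent}. Such a move can change the signature $\sigma$ by any even amount, since one band unknots $T(2,m)$.

Moore and Vazquez \cite{MV} discovered that the situation is much more rigid for quasi-alternating knots of equal determinant. If the common determinant is square-free, they showed that $|\sigma(K)-\sigma(K')|$ must be $0$ or $8$. The square-free hypothesis ensures that the core of the band lifts to a null-homologous knot in the branched double cover. In this article we remove the hypothesis and find exactly what replaces their conclusion.

\begin{introsig}
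Let $K$ and $K'$ be quasi-alternating knots with $\det(K)=\det(K')=m$, and let $\ell^2$ be the largest square dividing $m$. If $K$ and $K'$ are related by a band surgery, then
\[
|\sigma(K)-\sigma(K')|\in\{0,\,8,\,16,\,\dots,\,(\ell+1)(\ell+3)\}.
\]
\end{introsig}

No entry of this list can be omitted, for any $\ell$.

\begin{introsharp}
Let $\ell\geq 1$ be odd and let $D$ be a multiple of $8$ with $0\leq D\leq(\ell+1)(\ell+3)$. There are quasi-alternating knots $K$ and $K'$, related by a band surgery, such that $|\sigma(K)-\sigma(K')|=D$ and $\det(K)=\det(K')$ is $\ell^2$ times a square-free integer.
\end{introsharp}

For instance, when the determinant is nine times a square-free number, the differences that occur are precisely $0$, $8$, $16$ and $24$.

We deduce Theorem \ref{thm:sigdif} from a statement about the Heegaard Floer $d$-invariants \cite{OS:Absolutely} of L-spaces. Its only homological hypothesis is that the first homology groups have odd order. They need not be isomorphic, or even of the same size.

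\begin{intromain}
Let $Y$ and $Y'$ be L-spaces with first homology of odd order, and let $\mft$ and $\mft'$ be their self-conjugate $\spinc$ structures. Suppose that they are related by a distance one surgery, and label them so that the two-handle cobordism from $Y$ to $Y'$ is negative definite. Let $p$ and $q$ be the orders of the surgery knot in $H_1(Y)$ and of its dual in $H_1(Y')$. Then
\[
d(Y',\mft')-d(Y,\mft)=2N-\frac{pq-1}{4}\qquad\text{for an integer } N \text{ with}\quad 0\leq N\leq\frac{(p+1)(q+1)}{4}.
\]
\end{intromain}

The upper bound is attained for every pair of odd numbers $p,q$ (Corollary \ref{cor:orders}). The theorem also gives a signature obstruction for quasi-alternating knots of different determinants (Corollary \ref{cor:general}).

The case $p=q=1$ of Theorem \ref{thm:main} is what is proved in \cite{MV}. Surgery formulas for the $d$-invariants along homologically essential knots were developed by Lidman, Moore and Vazquez \cite{LMV} and by Wu and Yang \cite{WY}, with applications to the lens spaces $L(n,1)$. Hanselman, Marengon and Wong \cite{HMW} relate the $d$-invariants of spin structures to a symmetry of immersed curves. Recently Lee \cite{Lee} removed the analogous square-free hypothesis from the cosmetic crossing problem and treated purely cosmetic bandings, by means of a lower bound for the change in the sum of all $d$-invariants. The lower bound $N\geq0$ above is likewise an instance of the inequality of \os\ for definite cobordisms. The new content of this article is the upper bound and the examples that attain it.

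Our approach is to regard both $Y$ and $Y'$ as surgeries on a knot in a third L-space $Z$, one with positive framing and one with negative framing. The two mapping cones bound the second differences of the $d$-invariants of $Z$ from opposite sides, and conjugation symmetry turns this into the required estimate. The examples are described by Tait graphs, which we treat as electrical networks in the manner of Brooks, Smith, Stone and Tutte \cite{BSST}.

\textbf{Organization.} Section \ref{sec:prelims} contains the homological facts that we need, and section \ref{sec:hf} the proof of Theorem \ref{thm:main}. In section \ref{sec:band} we derive the obstructions to band surgery and discuss chirally cosmetic bandings. The examples are constructed in section \ref{sec:examples}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{The orders of a knot and its dual}
Singular homology is taken with integer coefficients unless others are shown. Let $\kappa$ be a knot in a rational homology sphere, with exterior $M$, meridian $\mu$ and a framing $\lambda$. The \emph{self-linking number} of $\lambda$ is the rational number $r$ with $[\lambda]=r[\mu]$ in $H_1(M;\Q)$. We use three standard facts about it. Surgery along $\lambda$ multiplies the order of the first homology by $|r|$. Up to sign, $r$ reduces modulo $\Z$ to the linking pairing of $[\kappa]$ with itself. Finally, $r$ is the square of the cohomology class dual to the core of the two-handle in the trace of the surgery.

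Throughout sections \ref{sec:prelims} and \ref{sec:hf}, $Y=M(\alpha)$ and $Y'=M(\beta)$ are Dehn fillings of $M$ along slopes of distance one, and both have first homology of odd order. The cores $\kappa\subset Y$ and $\kappa'\subset Y'$ have orders $p$ and $q$ in homology. Put $h=|H_1(M,\partial M)|$. In any filling of $M$, the quotient of the first homology by the class of the core is $H_1(M,\partial M)$. Therefore
\begin{equation}
\label{eq:orders}
|H_1(Y)|=ph,\qquad |H_1(Y')|=qh .
\end{equation}

\begin{lemma}
\label{lem:orders}
The square of $\gcd(p,q)$ divides both $|H_1(Y)|$ and $|H_1(Y')|$.
\end{lemma}

\begin{proof}
Let $\delta=\gcd(p,q)$. The linking pairing of $[\kappa]$ with itself is $\pm q/p$. Hence the element $(p/\delta)[\kappa]$, which has order $\delta$, lies in the annihilator of $[\kappa]$. The linking form is nonsingular, so this annihilator has order $h$. Thus $\delta$ divides $h$, and \eqref{eq:orders} finishes the proof.
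\end{proof}

\subsection{A third filling}
\label{sec:third}
Orient $\alpha$ and $\beta$ so that they are positive multiples of each other in $H_1(M;\Q)$, and set
\[
Z=M(\alpha+\beta),\qquad n=p+q.
\]
The order of the first homology of a filling is proportional to the distance from its slope to the rational longitude \cite[Lemma 3.2]{Watson}. So $|H_1(Z)|=nh$, and the core $\kappa_Z\subset Z$ has order $n$. Note that $n$ is even.

After exchanging the names of $Y$ and $Y'$ if necessary, $(Y,Z,Y')$ is a surgery triad in this cyclic order. That is, there are two-handle cobordisms $W_1\colon Y\to Z$ and $W_2\colon Z\to Y'$, and the second handle is attached along a $(-1)$-framed meridian of the first attaching circle. In $X=W_1\cup W_2$, the cocore of the first handle and the core of the second form a sphere of square $-1$. Blowing it down gives the two-handle cobordism from $Y$ to $Y'$.

Let $e\in H^2(X)$ be dual to this sphere. Its restrictions $e_1$ and $e_2$ to $W_1$ and $W_2$ have squares $\pm p/n$ and $\pm q/n$, and these sum to $-1$. Hence
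\begin{equation}
\label{eq:esquares}
e_1^2=-p/n,\qquad e_2^2=-q/n .
\end{equation}
In particular $W_1$, $W_2$ and $X$ are negative definite, so our labelling agrees with the one in Theorem \ref{thm:main}. It also follows that $Y$ and $Y'$ are the surgeries on $\kappa_Z$ along framings $\lambda_+$ and $\lambda_-$ with self-linking numbers $p/n$ and $-q/n$, respectively.

\begin{lemma}
\label{lem:spinc}
There are $\spinc$ structures $\mfx_k$ on $X$, for $k\in\Z$, with the following properties.
\begin{enumerate}
\item The restrictions $\mfx_k|_{W_1}$ are exactly the extensions of $\mft$ over $W_1$, and the restrictions $\mfx_k|_{W_2}$ are exactly the extensions of $\mft'$ over $W_2$.
\item The restrictions $\mfz_k=\mfx_k|_Z$ satisfy $\mfz_k=\mfz_0+k\,PD[\kappa_Z]$, and $\mfz_{-k}$ is the conjugate of $\mfz_k$.
\item $c_1(\mfx_k|_{W_1})^2=-p(2k-n)^2/n$ and $c_1(\mfx_k|_{W_2})^2=-4qk^2/n$.
\end{enumerate}
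\end{lemma}

\begin{proof}
Let $a\in H^2(X)$ be dual to the core of the first handle, oriented so that $a\cdot e=1$. It vanishes on $W_2$, and by \eqref{eq:esquares} it restricts rationally to $-(n/p)e_1$ on $W_1$. The classes $pa$ and $e$ vanish on $\partial X$, so they are dual to elements of $H_2(X)\cong\Z^2$. The intersection matrix of these elements is
\[
\begin{pmatrix}-pn&p\\ p&-1\end{pmatrix},
\]
whose determinant $pq$ is odd. Since $H_1(X)$ has odd order, they give a basis of $H_2(X;\Z/2)$. On each of them $pa$ evaluates to the self-intersection number modulo two. Thus $pa$ reduces to $w_2(X)$, and there is a $\spinc$ structure $\mfx_0$ with $c_1(\mfx_0)=pa$. Put $\mfx_k=\mfx_0+ke$.

The class $c_1(\mfx_k)=pa+2ke$ vanishes on $Y$ and $Y'$, so $\mfx_k$ restricts to $\mft$ and $\mft'$. The kernels of $H^2(W_1)\to H^2(Y)$ and $H^2(W_2)\to H^2(Y')$ are generated by $e_1$ and $e_2$, which gives (1). The conjugate of $\mfx_k$ is $\mfx_{-k}-pa$, while $a|_Z=0$ and $e|_Z=PD[\kappa_Z]$ for a suitable orientation of $\kappa_Z$. This gives (2). Finally, $c_1(\mfx_k)$ restricts rationally to $(2k-n)e_1$ and $2ke_2$, which gives (3).
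\end{proof}

\section{Correction terms and the proof of Theorem \ref{thm:main}}
\label{sec:hf}

\subsection{Heegaard Floer background}
\label{sec:hfback}
We work over $\F=\Z/2$. A rational homology sphere is an L-space if $\HFhat$ is one-dimensional in each $\spinc$ structure. The $d$-invariant is then the grading of the generator, and it is unchanged by conjugation.

Let $W\colon Y_1\to Y_2$ be a negative definite cobordism between L-spaces consisting of one two-handle, and let $\mfx\in\spinc(W)$. The induced maps have degree $(c_1(\mfx)^2+1)/4$, and the map on $HF^\infty$ is an isomorphism \cite[Proposition 9.4]{OS:Absolutely}. Consequently
\begin{equation}
\label{eq:exponent}
\frac{d(Y_2,\mfx|_{Y_2})-d(Y_1,\mfx|_{Y_1})}{2}-\frac{c_1(\mfx)^2+1}{8}
\end{equation}
is a non-negative integer, and it is zero if $\mfx$ induces a nonzero map on $\HFhat$.

We next recall the mapping cone formula \cite[Theorems 4.1 and 6.1]{OS:Rational} for an oriented knot $\kappa_Z$ in an L-space $Z$, with exterior $M$ and meridian $\mu$. The relative $\spinc$ structures form an affine space over $H_1(M)$, with an equivariant surjection $G$ onto $\spinc(Z)$. Each relative $\spinc$ structure $\xi$ has an Alexander grading $\Al(\xi)\in\Q$. This is an affine function with $\Al(\xi+\mu)=\Al(\xi)+1$, so $\Al(\xi+\lambda)=\Al(\xi)+r$ for a framing $\lambda$ of self-linking number $r$. Write $\Ahat_\xi$ for the homology of the subquotient $\{\max(i,j)=0\}$ of $CFK^\infty(Z,\kappa_Z,\xi)$, and put $\Bhat_\xi=\HFhat(Z,G(\xi))\cong\F$. The group $\Ahat_\xi$ is never zero. There are maps
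\[
\vhat_\xi\colon\Ahat_\xi\to\Bhat_\xi,\qquad \hhat_\xi\colon\Ahat_\xi\to\Bhat_{\xi+\lambda},
\]
independent of the framing, such that $\vhat_\xi=0$ for $\Al(\xi)\ll0$ and $\hhat_\xi=0$ for $\Al(\xi)\gg0$. For $r\neq0$, the direct sum of the kernel and the cokernel of
\begin{equation}
\label{eq:cone}
\vhat+\hhat\colon\ \bigoplus_{k\in\Z}\Ahat_{\xi+k\lambda}\longrightarrow\bigoplus_{k\in\Z}\Bhat_{\xi+k\lambda}
\end{equation}
is isomorphic to $\HFhat$ of the $\lambda$-framed surgery in a single $\spinc$ structure.

Suppose that $\Ahat_\xi\cong\F$. Then the corresponding plus group is a single tower, on which $v^+_\xi$ and $h^+_\xi$ act as $U^{V_\xi}$ and $U^{H_\xi}$ for integers $V_\xi,H_\xi\geq0$. The two maps preserve the absolute Maslov gradings $\gr_w$ and $\gr_z$, respectively, which are associated with the two basepoints. So the generator of $\Ahat_\xi$ has
\[
\gr_w=d(Z,G(\xi))-2V_\xi,\qquad \gr_z=d(Z,G(\xi+\lambda))-2H_\xi .
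\]
On $CFK^\infty(Z,\kappa_Z,\xi)$ we have $\gr_w-\gr_z=2\Al(\xi)$; see \cite{Zemke, HL}, and compare \cite{NiWu}. Hence the integer $\theta(\xi)=H_\xi-V_\xi$ is given by
\begin{equation}
\label{eq:theta}
\theta(\xi)=\Al(\xi)+\frac{d(Z,G(\xi+\lambda))-d(Z,G(\xi))}{2}.
\end{equation}
In particular $\theta(\xi+\mu)=\theta(\xi)+1$. For grading reasons,
\begin{equation}
\label{eq:vanish}
\theta(\xi)>0\ \Rightarrow\ \hhat_\xi=0,\qquad\qquad \theta(\xi)<0\ \Rightarrow\ \vhat_\xi=0 .
\end{equation}

\subsection{The $d$-invariants of the third filling}
Assume now that $Y$ and $Y'$ are L-spaces, and keep the notation of section \ref{sec:third}. The cobordisms $W_1$ and $W_2$ induce two of the maps in the surgery exact triangle \cite{OS:Branched}. Since $\dim\HFhat(Z)\geq nh=\dim\HFhat(Y)+\dim\HFhat(Y')$, the manifold $Z$ is an L-space and the triangle is a short exact sequence
\begin{equation}
\label{eq:ses}
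0\to\HFhat(Y)\to\HFhat(Z)\to\HFhat(Y')\to0 .
\end{equation}
Put $d_k=d(Z,\mfz_k)$. By Lemma \ref{lem:spinc}(2), $d_{-k}=d_k=d_{k+n}$. Let $f(k)$ and $g(k)$ be the values of \eqref{eq:exponent} for the restrictions of $\mfx_k$ to $W_1$ and $W_2$:
\begin{equation}
\label{eq:fg}
f(k)=\frac{d_k-d(Y,\mft)}{2}+\frac{p(2k-n)^2}{8n}-\frac18,\qquad
g(k)=\frac{d(Y',\mft')-d_k}{2}+\frac{qk^2}{2n}-\frac18 .
\end{equation}
These are non-negative integers, and
\begin{equation}
\label{eq:sym}
f(n-k)=f(k),\qquad g(-k)=g(k).
\end{equation}
In \eqref{eq:ses}, the generator of $\HFhat(Y,\mft)$ has nonzero image and the generator of $\HFhat(Y',\mft')$ lies in the image. By Lemma \ref{lem:spinc}(1), this shows that
\begin{equation}
\label{eq:min}
\min f=\min g=0 .
\end{equation}

Write $\partial f(k)=f(k+1)-f(k)$, and similarly for $g$. The next lemma says that $f$ and $g$ are nearly convex. The rank counts in its proof are standard in the study of L-space surgeries; compare \cite{Rasmussen, BBCW, RR, WY}.

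\begin{lemma}
\label{lem:convex}
If $k<k'$, then $\partial f(k')\geq\partial f(k)-1$ and $\partial g(k')\geq\partial g(k)-1$.
\end{lemma}

\begin{proof}
Consider the map \eqref{eq:cone} for $\kappa_Z$ and $\lambda=\lambda_\pm$, and abbreviate the subscript $\xi+k\lambda$ to $k$. Because $Y$ and $Y'$ are L-spaces, the dimensions of the kernel and the cokernel sum to one. Call an interval $[i,j]$ of integers \emph{closed off} if $\vhat_i=0$ and $\hhat_j=0$. In that case $\Ahat_i\oplus\dots\oplus\Ahat_j$ is mapped into $\Bhat_{i+1}\oplus\dots\oplus\Bhat_j$, so it meets the kernel in dimension at least
\[
1+\sum_{k=i}^j(\dim\Ahat_k-1).
\]

First take $\lambda=\lambda_+$. The Alexander grading increases with $k$, so $[i,j]$ is closed off whenever $i\ll0\ll j$. Since $\xi$ is arbitrary, every $\Ahat_\xi$ is one-dimensional, and \eqref{eq:theta} and \eqref{eq:vanish} apply. Now choose $\xi$ with $G(\xi)=\mfz_0$. By \eqref{eq:theta} and \eqref{eq:fg},
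\[
\theta(\xi+k\lambda_+)=\Al(\xi)+\frac{kp}{n}+\frac{d_{k+1}-d_k}{2}=\partial f(k)+C,
\]
where the integer $C$ does not depend on $k$. (The orientation of $\kappa_Z$ is immaterial, as $d_{-k}=d_k$.) Adding a multiple of $\mu$ to $\xi$ gives $C$ any integer value we like. If $\partial f(k')\leq\partial f(k)-2$, we can therefore arrange that $\theta_k>0>\theta_{k'}$, so that $\hhat_k=0$ and $\vhat_{k'}=0$. Then for $i\ll0\ll j$ the disjoint intervals $[i,k]$ and $[k',j]$ are both closed off. The kernel has dimension at least two, which is a contradiction.

Next take $\lambda=\lambda_-$. The Alexander grading now decreases with $k$, so $\hhat_{i-1}=0$ and $\vhat_j=0$ for $i\ll0\ll j$. Only the $j-i$ summands $\Ahat_i,\dots,\Ahat_{j-1}$ can then map nontrivially to the $j-i+1$ summands $\Bhat_i,\dots,\Bhat_j$. So the cokernel is nonzero, the kernel is zero, and no interval is closed off. For $G(\xi)=\mfz_0$ we have
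\[
\theta(\xi+k\lambda_-)=\Al(\xi)-\frac{kq}{n}+\frac{d_{k+1}-d_k}{2}=-\partial g(k)+C',
\]
and again $C'$ can be made any integer. If $\partial g(k')\leq\partial g(k)-2$, we can arrange that $\theta_k<0<\theta_{k'}$. By \eqref{eq:vanish} the interval $[k,k']$ is then closed off, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{theorem}
\label{thm:main}
Let $Y$ and $Y'$ be L-spaces with first homology of odd order, and let $\mft$ and $\mft'$ be their self-conjugate $\spinc$ structures. Suppose that they are related by a distance one surgery, and label them so that the two-handle cobordism from $Y$ to $Y'$ is negative definite. Let $p$ and $q$ be the orders of the surgery knot in $H_1(Y)$ and of its dual in $H_1(Y')$. Then
\[
d(Y',\mft')-d(Y,\mft)=2N-\frac{pq-1}{4}\qquad\text{for an integer } N \text{ with}\quad 0\leq N\leq\frac{(p+1)(q+1)}{4}.
\]
\end{theorem}

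\begin{proof}
Define $N\in\Q$ by the displayed equation. Adding the two formulas in \eqref{eq:fg} gives
\begin{equation}
\label{eq:sum}
f(k)+g(k)=N+\frac{(2k-p)^2-1}{8}.
\end{equation}
Taking $k=(p+1)/2$ shows that $N$ is a non-negative integer.

By \eqref{eq:sum}, $\partial f(k)+\partial g(k)-k$ is constant. So the lower bound of Lemma \ref{lem:convex} for either function is an upper bound for the other. For $k<k'$ we obtain
\[
-1\leq\partial g(k')-\partial g(k)\leq k'-k+1,
\]
and the same inequalities hold for $f$. Let $k\geq0$ and apply this to the pair $-1-k<k$. Since $\partial g(-1-k)=-\partial g(k)$ by \eqref{eq:sym}, we get $-1\leq2\,\partial g(k)\leq 2k+2$, that is,
\[
0\leq\partial g(k)\leq k+1 .
\]
Thus $g$ attains its minimum at $0$, and $g(0)=0$ by \eqref{eq:min}. The same reasoning applies to the even function $k\mapsto f(n/2+k)$. Summing, we find that for all $k\geq 0$,
\[
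g(k)\leq\frac{k(k+1)}{2},\qquad f\Big(\frac n2-k\Big)\leq\frac{k(k+1)}{2}.
\]
Now evaluate \eqref{eq:sum} at $(q+1)/2=n/2-(p-1)/2$:
\[
N\leq\frac{p^2-1}{8}+\frac{(q+1)(q+3)}{8}-\frac{(q+1-p)^2-1}{8}=\frac{(p+1)(q+1)}{4}.\qedhere
\]
\end{proof}

\section{Obstructions to band surgery}
\label{sec:band}

\subsection{The change in signature}
The class of \emph{quasi-alternating} links is generated from the unknot by one rule: a link belongs to the class if it has a crossing whose two resolutions belong to the class and have determinants summing to its own. Non-split alternating links are quasi-alternating, and the branched double cover $\Sigma(K)$ of a quasi-alternating knot is an L-space \cite{OS:Branched}. Its first homology has odd order $\det(K)$. Lisca and Owens \cite[Theorem 1]{LO}, extending work of Manolescu and Owens \cite{MO}, proved that for such knots
\begin{equation}
\label{eq:LO}
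\sigma(K)=-4\,d(\Sigma(K),\mft),
\end{equation}
where $\mft$ is the self-conjugate $\spinc$ structure.

By the Montesinos trick \cite{Montesinos}, a band surgery from $K$ to $K'$ lifts to a distance one surgery from $\Sigma(K)$ to $\Sigma(K')$ along the lift of the core of the band. Suppose that both knots are quasi-alternating, and let $p$ and $q$ be the orders of this lift and its dual. Theorem \ref{thm:main} and \eqref{eq:LO} give $|\sigma(K)-\sigma(K')|=|8N-(pq-1)|$. Since $2(p+1)(q+1)-(pq-1)=(p+2)(q+2)-1$, we conclude that
\begin{equation}
\label{eq:pqbound}
\sigma(K)-\sigma(K')\equiv\pm(pq-1)\pmod 8,\qquad |\sigma(K)-\sigma(K')|\leq(p+2)(q+2)-1 .
\end{equation}

\begin{corollary}
\label{cor:general}
Let $K$ and $K'$ be quasi-alternating knots related by a band surgery. Write $\det(K)=am$ and $\det(K')=bm$ with $a$ and $b$ coprime, and let $\ell^2$ be the largest square dividing $m$. Then
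\[
\sigma(K)-\sigma(K')\equiv\pm(ab-1)\pmod 8,\qquad |\sigma(K)-\sigma(K')|\leq(a\ell+2)(b\ell+2)-1 .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:orders}, the two orders are $a\delta$ and $b\delta$, where $\delta=\gcd(p,q)$ is odd. Lemma \ref{lem:orders} shows that $\delta^2$ divides $m$, so $\delta\leq\ell$. Now apply \eqref{eq:pqbound}, noting that $\delta^2\equiv1\pmod 8$.
\end{proof}

The case $a=b=1$ is the first theorem of the introduction.

\begin{theorem}
\label{thm:sigdif}
Let $K$ and $K'$ be quasi-alternating knots with $\det(K)=\det(K')=m$, and let $\ell^2$ be the largest square dividing $m$. If $K$ and $K'$ are related by a band surgery, then
\[
|\sigma(K)-\sigma(K')|\in\{0,\,8,\,16,\,\dots,\,(\ell+1)(\ell+3)\}.
\]
\end{theorem}

\subsection{Bandings from a knot to its mirror image}
A band surgery is \emph{chirally cosmetic} if it takes a knot to its mirror image. Mirroring preserves the determinant and negates the signature, so Theorem \ref{thm:sigdif} has the following consequence.

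\begin{corollary}
\label{cor:chiral}
Let $K$ be a quasi-alternating knot with a chirally cosmetic banding, and let $\ell^2$ be the largest square dividing $\det(K)$. Then $\sigma(K)$ is divisible by $4$, and $|\sigma(K)|\leq(\ell+1)(\ell+3)/2$.
\end{corollary}

\begin{example}
For the torus knot $T(2,m)$ with $m>1$, Corollary \ref{cor:chiral} leaves only $m=5$, $9$ and $25$. Zekovi\'c \cite{Zekovic} found a chirally cosmetic banding for $m=5$, and Livingston \cite{Livingston} used Casson--Gordon invariants to exclude every other $m$ except $9$. Arguments for $m=9$ appear in preprints of Yang \cite{Yang} and Ito \cite{Ito}, although the later paper \cite{WY} lists that case as unresolved. We therefore record that Livingston's invariants, applied directly to the surgery cobordism $W$, exclude both $9$ and $25$.

Let $m=\ell^2$ with $\ell=3$ or $5$. The boundary of $W$ consists of two copies of the same oriented lens space $\pm L(m,1)$. By Lemma \ref{lem:orders}, the cyclic group $H_1(W)$ has a character of order $\ell$. This character is nontrivial on both ends, because the first homology of each end surjects onto $H_1(W)$. The twisted homology of the ends vanishes, so the twisted second homology of $W$ is one-dimensional. The sum of the two Casson--Gordon invariants is, up to sign, the difference between the twisted and ordinary signatures of $W$ \cite{CG}, and so has absolute value at most $2$. But up to an overall sign, each invariant is $3$ when $m=9$, and each is $7$ or $11$ when $m=25$ \cite{Livingston}.
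\end{example}

\section{Realizing the signature differences}
\label{sec:examples}

\subsection{Tait graphs and networks}
A connected plane graph $\Gamma$ with a sign $\pm1$ on each edge is the Tait graph of a link $L(\Gamma)$. Its vertices are the white regions of a diagram and its edges are the crossings. Fix a vertex $t$. The Goeritz matrix $\Lambda$ is the signed Laplacian of $\Gamma$ with the row and column of $t$ removed. Its determinant $\tau(\Gamma)$ is the signed count of spanning trees, and $\det L(\Gamma)=|\tau(\Gamma)|$. The two resolutions of a crossing correspond to deleting and contracting its edge $\epsilon$, and $\tau(\Gamma)=\tau(\Gamma-\epsilon)+\sign(\epsilon)\,\tau(\Gamma/\epsilon)$ when $\epsilon$ is not a loop.

The link $L(\Gamma)$ is a knot exactly when $\tau(\Gamma)$ is odd. In this case there is a unique function $\chi$ from the vertices to $\{0,1\}$ such that $\chi(t)=0$ and $\Lambda\chi$ is congruent modulo two to the diagonal of $\Lambda$. We call it \emph{characteristic}. Say that an edge is \emph{cut} if $\chi$ differs at its ends. Then the condition is that the uncut edges have even valence at every vertex. A well-known form of the Gordon--Litherland formula \cite{GL} reads
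\begin{equation}
\label{eq:GL}
\sigma(L(\Gamma))=\sign(\Lambda)-\sum_{\epsilon\text{ cut}}\sign(\epsilon).
\end{equation}
To see that the cut edges are the crossings of type II, take half the Alexander numbering of the white regions, normalized to vanish at $t$, modulo two. This function cuts exactly the crossings of type II. It is characteristic because the orientation of the knot reverses along the boundary of a white region exactly at the corners of type I.

A \emph{network} is a graph $\Gamma$ as above with two distinct \emph{terminals} on its outer face. It represents a two-string tangle. Let $\Gamma^\circ$ be the graph obtained by identifying the terminals. Then $L(\Gamma)$ and $L(\Gamma^\circ)$ are the two closures of the tangle, so they are related by a band surgery. The \emph{conductance} of $\Gamma$ is $\tau(\Gamma)/\tau(\Gamma^\circ)$, and the \emph{resistance} is its reciprocal. Conductances add in parallel and resistances add in series. More precisely, a parallel union has $\tau=\tau(\Gamma_1)\tau(\Gamma_2^\circ)+\tau(\Gamma_1^\circ)\tau(\Gamma_2)$, and $\tau$ is multiplicative under one-point unions.

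\begin{example}
\label{ex:pretzel}
Let $a$ be odd, and let $\Gamma$ consist of $a$ parallel paths, each with $a$ positive edges. Up to mirroring, the two closures are the pretzel knot $P(a,\dots,a)$ with $a$ strands and the connected sum of $a$ copies of $T(2,a)$. Both are alternating, with determinant $a^a$. Every edge is cut in $\Gamma$ and none is cut in $\Gamma^\circ$, so by \eqref{eq:GL} the signatures differ by $a^2-1$. Thus no bound independent of the determinant is possible, even for alternating knots.
\end{example}

To reach the bound of Theorem \ref{thm:sigdif} we will use edges of both signs. A network is \emph{positive} if all of its edges are positive. It is \emph{rational} if it is built from one edge by adding single edges in series or in parallel. Its tangle is then rational, and is determined by the conductance. We will use the following facts.
\begin{enumerate}
\item[(Q1)] Non-split alternating links, and in particular two-bridge links of nonzero determinant, are quasi-alternating \cite{OS:Branched}. The class is closed under mirroring and connected sum \cite{CK}.
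\item[(Q2)] If $L(\Gamma-\epsilon)$ and $L(\Gamma/\epsilon)$ are quasi-alternating, and $\tau(\Gamma-\epsilon)$ and $\sign(\epsilon)\tau(\Gamma/\epsilon)$ have the same sign, then $L(\Gamma)$ is quasi-alternating.
\item[(Q3)] If a network has negative conductance and both of its closures are quasi-alternating, then its parallel union with any rational network of negative conductance gives a quasi-alternating link.
\end{enumerate}
Here (Q2) is the definition. For (Q3), apply (Q2) to a single negative edge added in parallel. Then use the theorem of Champanerkar and Kofman \cite[Theorem 2.1]{CK} that a quasi-alternating crossing may be replaced by any alternating rational tangle extending it.

\subsection{A criterion for quasi-alternating closures}
Let $A$ be a positive network and let $\rho=a/b$ be a positive fraction in lowest terms. Write $A\langle\rho\rangle$ for the link given by the parallel union of $A$ with a rational network of resistance $-\rho$. Then
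\begin{equation}
\label{eq:detclosure}
\det A\langle\rho\rangle=|a\,\tau(A)-b\,\tau(A^\circ)| .
\end{equation}
Let $A^*$ be the planar dual network, also with positive edges, whose terminals are the two sides of the outer face. The resistance of $A^*$ is the conductance of $A$, and $A^*\langle\rho\rangle$ is the mirror image of $A\langle1/\rho\rangle$.

A \emph{chain} in $A$ is a subnetwork $C$ with the same terminals which is a series union of networks $C_1,\dots,C_j$, called its \emph{pieces}, subject to two conditions. Each edge of $C$ lies on a path in $C$ between the terminals, and each edge of $A$ that meets a non-terminal vertex of $C_i$ belongs to $C_i$. A \emph{subchain} is the series union of a nonempty subsequence of the pieces.

\begin{lemma}
\label{lem:chain}
Let $A$ be a positive network containing a chain $C$ of resistance less than $\rho$. If $C'\langle\rho\rangle$ is quasi-alternating for every subchain $C'$, then $A\langle\rho\rangle$ is quasi-alternating.
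\end{lemma}

\begin{proof}
By Rayleigh's monotonicity law, the resistance of $A$ is at most that of $C$. Hence $a\tau(A)-b\tau(A^\circ)>0$ for every network satisfying the hypotheses.

We induct on the number of edges of $A$. Join the terminals by an auxiliary edge. This edge and $C$ lie in one block of the resulting graph. The other blocks contribute non-split alternating connected summands to $A\langle\rho\rangle$, so by (Q1) we may assume that there are none. If $A=C$ we are done. Otherwise choose an edge $\epsilon$ outside $C$. It is neither a loop nor a bridge of $A$.

The network $A-\epsilon$ contains $C$, so the inductive hypothesis applies to it. If $\epsilon$ does not join the terminals, then $A/\epsilon$ contains a subchain of $C$ as a chain: if both ends of $\epsilon$ lie on $C$, omit the pieces between them, and otherwise keep all of $C$. So the inductive hypothesis applies to $A/\epsilon$ as well. If $\epsilon$ joins the terminals, then contracting it gives the connected sum of an alternating link of determinant $\tau(A/\epsilon)$ and a two-bridge link of determinant $a$. In either case both resolutions of $\epsilon$ are quasi-alternating. Their determinants sum to $a\tau(A)-b\tau(A^\circ)$, by \eqref{eq:detclosure}, the first paragraph, and deletion--contraction.
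\end{proof}

For $r\geq0$, let $B_r$ be the positive network formed by two parallel paths of length three, together with $r$ parallel edges joining the two neighbors of one terminal. Its conductance is $2/3$.

\begin{lemma}
\label{lem:B}
The link $B_r\langle1/x\rangle$ is quasi-alternating for every rational $x>1$.
\end{lemma}

\begin{proof}
Let $B_r'$ be the parallel union of $B_r$ and one negative edge. It has conductance $-1/3$, and identifying its terminals gives an alternating link. By (Q3) it suffices to show that $L(B_r')$ is quasi-alternating. The graph $B_0'$ is a parallel union of rational networks with conductances $1/3$ and $-2/3$. It gives a two-bridge link and has $\tau=-3$. Contracting one of the $r$ extra edges, and discarding the resulting loops, produces a parallel union of rational networks with conductances $1/2$, $1/2$ and $-2$. This gives a two-bridge link and has $\tau=-4$. Now use (Q2) and induction on $r$.
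\end{proof}

\subsection{The construction}
Fix odd integers $p\geq3$ and $q\geq1$. Join two vertices $t$ and $u$ by $q+1$ parallel paths, the \emph{columns}, each made of $p$ positive edges. The \emph{height} of a vertex is its distance from $t$ along its column. For $1\leq i\leq q$ and $1\leq y\leq p-1$, join the vertices of height $y$ in columns $i$ and $i+1$ by $r_{i,y}\geq0$ parallel positive edges, the \emph{rungs}. Call this network $A$, with terminals $t$ and $u$. Choose integers
\[
j_1=0,\qquad j_2,\dots,j_{(q+1)/2}\in\{0,1,\dots,(p-1)/2\},\qquad\text{and put}\quad J=\sum_\nu j_\nu .
\]
We impose two conditions on the rungs.
\begin{enumerate}
\item[(R1)] $r_{i,y}=0$ whenever $i\leq2$ and $y\leq2$, except that $r_{1,2}$ may be nonzero when $p=3$.
\item[(R2)] $r_{i,y}$ is odd exactly when $(i,y)=(2\nu-1,2j_\nu)$ for some $\nu$ with $j_\nu>0$.
\end{enumerate}

For $c\geq1$, enlarge $A$ to a network $\Gamma_c$ with terminals $w$ and $t$, as in Figure \ref{fig:network}. Add vertices $s$, $z$ and $w$. Join $s$ to $u$ by $q$ positive edges, $z$ to $u$ by one positive edge, and $s$ to $z$ by $c$ positive edges. Finally, join $s$ to $w$ by $q$ negative edges, and $z$ to $t$ by a path of $p+1$ negative edges.

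\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \x in {-1.5,-0.5,0.5,1.5}{
  \draw (0,0)--(\x,1)--(\x,2)--(0,3);
  \fill (\x,1) circle (2pt); \fill (\x,2) circle (2pt);}
\draw[very thick] (-1.5,2)--(-0.5,2) node[midway,below] {\small $r_{1,2}$};
\draw[very thick] (0.5,2)--(1.5,2) node[midway,below] {\small $r_{3,2}$};
\draw[very thick] (-1.2,4)--(0,3) node[midway,below left] {$q$};
\draw (1.2,4)--(0,3);
\draw[very thick] (-1.2,4)--(1.2,4) node[midway,above] {$c$};
\draw[very thick,dashed] (-1.2,4)--(-3,3) node[midway,above left] {$q$};
\draw[dashed] (1.2,4)--(3,3)--(3,2)--(3,1)--(0,0);
\foreach \y in {1,2,3}{\fill (3,\y) circle (2pt);}
\fill (0,0) circle (3pt); \node[below] at (0,-0.1) {$t$};
\fill (-3,3) circle (3pt); \node[left] at (-3.1,3) {$w$};
\fill (0,3) circle (2pt); \node[above] at (0,3.1) {$u$};
\fill (-1.2,4) circle (2pt); \node[above] at (-1.2,4.05) {$s$};
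\fill (1.2,4) circle (2pt); \node[above] at (1.2,4.05) {$z$};
\end{tikzpicture}
\caption{The network $\Gamma_c$ for $p=q=3$ and $r_{3,1}=0$. Dashed edges are negative. A thick edge stands for the indicated number of parallel edges.}
\label{fig:network}
\end{figure}

Extend the height to a function $\varphi$ on the vertices of $\Gamma_c$ by setting $\varphi(s)=\varphi(z)=p+1$ and $\varphi(w)=p$, and letting $\varphi$ drop by one along each edge of the negative path. This function is harmonic away from the terminals, and the Goeritz matrix of $\Gamma_c$ satisfies
\begin{equation}
\label{eq:harmonic}
\Lambda\varphi=q\,\mathbf{e}_w,
\end{equation}
where $\mathbf{e}_w$ is the basis vector of $w$. Cramer's rule gives $p\,\tau(\Gamma_c)=q\,\tau(\Gamma_c^\circ)$. In the same way, the height function on $A$ shows that
\begin{equation}
\label{eq:tauA}
\tau(A)=(q+1)k,\qquad\tau(A^\circ)=pk
\end{equation}
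for a positive rational number $k$.

Apart from the edges at $w$, which multiply $\tau$ by $-q$, the graph $\Gamma_c$ is a cycle of three networks. These are $A$, the negative path, and the triangle on $z,s,u$ with terminals $z$ and $u$. The last two have $\tau=1$ and $\tau=q+c+qc$, and after their terminals are identified they have $\tau=-(p+1)$ and $\tau=q+c$. Therefore
\[
\tau(\Gamma_c)=-qk\Big[\big(p-(p+1)(q+1)\big)(q+c+qc)+(q+1)(q+c)\Big],
\]
which simplifies to
\begin{equation}
\label{eq:tauGamma}
\tau(\Gamma_c)=q^2k\big(pq+c(p+1)(q+1)\big),\qquad \tau(\Gamma_c^\circ)=pqk\big(pq+c(p+1)(q+1)\big).
\end{equation}

\begin{proposition}
\label{prop:signature}
If $c$ is odd, then $L(\Gamma_c)$ and $L(\Gamma_c^\circ)$ are knots, and
\[
\sigma(L(\Gamma_c))-\sigma(L(\Gamma_c^\circ))=(p+2)(q+2)-1-8J .
\]
\end{proposition}

\begin{proof}
By (R2), all rung multiplicities between columns $2\nu$ and $2\nu+1$ are even. So modulo two, the Goeritz matrix of $A^\circ$ splits into blocks
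\[
\begin{pmatrix}T+R&-R\\-R&T+R\end{pmatrix},
\]
one for each pair of columns $2\nu-1,2\nu$. Here $T$ is the matrix of a single column, with $\det T=p$, and $R$ is diagonal. Each block has determinant $\det(T)\det(T+2R)$, which is odd. Thus $pk$ is odd. By \eqref{eq:tauGamma}, so are $\tau(\Gamma_c^\circ)$ and $\tau(\Gamma_c)$, and both links are knots.

Define $\chi$ on columns $2\nu-1$ and $2\nu$ to be $0$ at heights up to $2j_\nu$, and to be the parity of the height above that. Then $\chi(u)=1$. Set $\chi=0$ outside $A$. Ignoring rungs of even multiplicity, the uncut edges of $\Gamma_c^\circ$ are of two kinds. For each $\nu$ with $j_\nu>0$ there are the lowest $2j_\nu$ edges in each of the two columns and the odd number of rungs joining them. There are also the $c$ edges $sz$ and all of the negative edges. Each of these subgraphs has even valences, so $\chi$ is characteristic for $\Gamma_c^\circ$.

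In $\Gamma_c$, the vector $\Lambda\chi$ has the parity of the diagonal of $\Lambda$ except at $w$. By \eqref{eq:harmonic}, the reduction $\chi'$ of $\chi+\varphi$ is therefore characteristic for $\Gamma_c$. Passing from $\chi$ to $\chi'$ exchanges cut and uncut on all edges other than the rungs and the edges $sz$. Among the edges so affected, $(p+1)(q+1)$ are positive, and $\chi$ cuts all but $4J$ of these. The other $p+q+1$ are negative, and $\chi$ cuts none of them. Hence the signed number of cut edges changes by
\[
4J-\big((p+1)(q+1)-4J\big)-(p+q+1)=8J+2-(p+2)(q+2).
\]
The Goeritz matrix $\Lambda^\circ$ of $\Gamma_c^\circ$ is obtained from $\Lambda$ by deleting the row and column of $w$. The two determinants have the same sign, so $\sign(\Lambda)=\sign(\Lambda^\circ)+1$. The result now follows from \eqref{eq:GL}.
\end{proof}

\begin{lemma}
\label{lem:A}
The link $A\langle\rho\rangle$ is quasi-alternating if $\rho>p$ or $0<\rho<1/q$.
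\end{lemma}

\begin{proof}
If $\rho>p$, apply Lemma \ref{lem:chain} to one column, with its edges as the pieces. The subchains close up to two-bridge links of nonzero determinant.

If $\rho=1/x$ with $x>q$, we apply Lemma \ref{lem:chain} to $A^*\langle x\rangle$. The lowest edges of the columns are dual to a path of length $q+1$ between the terminals of $A^*$. We enlarge this path to a chain. If $p>3$, then by (R1) the lowest three edges in each of the first two columns are dual to three parallel edges, and we use these two triples as the first two pieces. Their series union is $B_0^*$. If $p=3$, then by (R1) the first two columns and their rungs form a copy of $B_{r_{1,2}}$ which meets the rest of $A$ only at $t$ and $u$, and we use its dual as the first piece. In both cases the remaining pieces are $q-1$ single edges, and the chain has resistance $q-1/3<x$.

Consider a subchain with $j\leq q-1$ single edges. If it contains both triples, or the dual of $B_{r_{1,2}}$, then its closure is the mirror image of some $B_r\langle1/(x-j)\rangle$. This is quasi-alternating by Lemma \ref{lem:B}, since $x-j>1$. Otherwise the subchain is rational, and its closure is a two-bridge link of nonzero determinant.
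\end{proof}

\begin{proposition}
\label{prop:qa}
For every $c\geq1$, the links $L(\Gamma_c)$ and $L(\Gamma_c^\circ)$ are quasi-alternating.
\end{proposition}

\begin{proof}
Let $\Gamma_\infty$ be the result of contracting an edge $sz$ and discarding the resulting loops. Both expressions in \eqref{eq:tauGamma} are positive and increasing in $c$. By (Q2) and induction on $c$, it is enough to treat $c=1$ and $c=\infty$.

\emph{The graphs $\Gamma_1$ and $\Gamma_\infty$.} The edges at $w$ contribute a connected summand $T(2,\pm q)$. The other edges outside $A$ form a rational network from $u$ to $t$. Its resistance is $\frac{q+1}{2q+1}-(p+1)$ for $c=1$, and $\frac1{q+1}-(p+1)$ for $c=\infty$. Both numbers are less than $-p$, so Lemma \ref{lem:A} applies.

\emph{The graph $\Gamma_\infty^\circ$.} Here $s=z$ is joined to $u$ by $q+1$ positive edges, and to $t$ by a rational network of conductance $-q-\frac{1}{p+1}$. Deleting all of the edges $su$ leaves the connected sum of $L(A)$ and a two-bridge link, with
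\[
\tau=(q+1)k(pq+q+1)>0 .
\]
Contracting one of them gives $A\langle\rho\rangle$ with $1/\rho=q+\frac1{p+1}$. This is quasi-alternating by Lemma \ref{lem:A}, and
\[
\tau=k\big((p+1)(pq-q-1)+p\big)>0 .
\]
By (Q2) we may restore the edges $su$ one at a time.

\emph{The graph $\Gamma_1^\circ$.} Again we resolve the edges $su$. Contracting one of them gives $A\langle\rho\rangle$ with $1/\rho=q+\frac{2}{2p+1}$. This is quasi-alternating by Lemma \ref{lem:A}, and
\[
\tau=k\big((2p+1)(pq-q-1)+2p\big)>0 .
\]
Deleting all $q$ of them leaves a graph with
\[
\tau=qk\,(p^2+2pq+p+q+1)>0 .
\]
This graph is a parallel union of three networks from $z$ to $t$. They are the positive network formed by $zu$ and $A$, the negative path, and a rational network through $s$ of resistance $1-1/q$. If $q=1$, the last of these is removed by a Reidemeister II move which identifies $z$ with $t$, and we obtain a connected sum of two non-split alternating links. If $q>1$, the two rational networks have conductances $-\frac1{p+1}$ and $\frac{q}{q-1}$. Transferring one half-twist between them changes these to $\frac{p}{p+1}$ and $\frac1{q-1}$, so the link has a connected alternating diagram. In either case it is quasi-alternating, and (Q2) completes the proof.
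\end{proof}

\begin{corollary}
\label{cor:orders}
For all odd $p,q\geq1$, the upper bound in Theorem \ref{thm:main} is attained by the branched double covers of two quasi-alternating knots related by a band surgery.
\end{corollary}

\begin{proof}
It suffices to attain equality in \eqref{eq:pqbound}. For $p=q=1$, use the banding from $T(2,5)$ to its mirror image \cite{Zekovic}. Mirroring both knots exchanges the roles of $p$ and $q$, so in the remaining cases we may assume $p\geq3$. Take $\Gamma_1$ with no rungs, so that $J=0$. By Propositions \ref{prop:signature} and \ref{prop:qa}, it remains only to identify the orders.

In the surgery presentation of a branched double cover given by a Tait graph \cite[Section 3]{OS:Branched}, the lift of the arc at a crossing is a circle linking the components of the two adjacent vertices. Our band corresponds to an added edge from $w$ to $t$, so its lifted core represents $\pm\mathbf{e}_w$ in $H_1(\Sigma(L(\Gamma_1)))=\operatorname{coker}\Lambda$. Since $\varphi$ is a primitive vector, \eqref{eq:harmonic} shows that this class has order $q$. By \eqref{eq:orders} and \eqref{eq:tauGamma}, the dual knot has order $p$.
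\end{proof}

\subsection{Controlling the determinant}
It remains to choose the rungs so that the determinant has no unwanted square factors. Call an integer polynomial \emph{multilinear} if it has degree at most one in each variable, and \emph{primitive} if its coefficients have greatest common divisor one.

\begin{lemma}
\label{lem:squarefree}
A primitive multilinear polynomial takes a square-free value at some point with non-negative integer coordinates.
\end{lemma}

\begin{proof}
We induct on the number of variables. With no variables the polynomial is $\pm1$. Otherwise write it as $F_0+xF_1$, where $F_0$ and $F_1$ do not involve $x$.

Suppose that $F_0$ and $F_1$ are linearly independent. A prime dividing all coefficients of $F_0+x_0F_1$, for an integer $x_0$, must divide a fixed nonzero $2\times2$ minor of the coefficient matrix of $F_0,F_1$. By primitivity, each of these finitely many primes does so for at most one residue class of $x_0$. The Chinese remainder theorem gives $x_0\geq0$ for which $F_0+x_0F_1$ is primitive, and the inductive hypothesis applies.

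If $F_0$ and $F_1$ are dependent, the polynomial is $(a+bx)F$ with $F$ primitive and $\gcd(a,b)=1$. Choose a square-free value of $F$. By Dirichlet's theorem, there is $x\geq0$ for which $|a+bx|$ is $1$ or a prime not dividing that value.
\end{proof}

\begin{theorem}
\label{thm:sharp}
Let $\ell\geq 1$ be odd and let $D$ be a multiple of $8$ with $0\leq D\leq(\ell+1)(\ell+3)$. There are quasi-alternating knots $K$ and $K'$, related by a band surgery, such that $|\sigma(K)-\sigma(K')|=D$ and $\det(K)=\det(K')$ is $\ell^2$ times a square-free integer.
\end{theorem}

\begin{proof}
For $D=0$, take $K=K'=T(2,\ell^2)$ and a band that introduces a kink. For $D=8$, Zekovi\'c's banding relates the knots $T(2,\pm5)\,\#\,T(2,\ell^2)$, which have determinant $5\ell^2$.

Now let $D\geq16$, so that $\ell\geq3$, and take $p=q=\ell$. The number $J$ can be any integer from $0$ to $(\ell-1)^2/4$. Since $\ell$ is odd,
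\[
(\ell+1)(\ell+3)-2(\ell-1)^2=16-(\ell-3)(\ell-5)\leq16 .
\]
So we can choose the $j_\nu$ with $(\ell+1)(\ell+3)-8J=D$. Let $c$ be odd and let the rungs satisfy (R1) and (R2). By Propositions \ref{prop:signature} and \ref{prop:qa}, $K=L(\Gamma_c)$ and $K'=L(\Gamma_c^\circ)$ are quasi-alternating knots related by a band surgery, and their signatures differ by $D$. By \eqref{eq:tauGamma}, both have determinant $\ell^2F$, where
\[
F=k\big(\ell^2+c(\ell+1)^2\big).
\]
We must make $F$ square-free.

If $\ell=3$, set $r_{3,1}=0$. The block computation in the proof of Proposition \ref{prop:signature} is then exact, and gives $k=3(3+4r_{1,2})(3+4r_{3,2})$. Take $c=5$ and $r_{1,2}=2$. For $D=24$ take $r_{3,2}=4$, so that $F=3\cdot11\cdot19\cdot89$. For $D=16$ take $r_{3,2}=1$, so that $F=3\cdot11\cdot7\cdot89$.

If $\ell\geq5$, regard $c$ and the $r_{i,y}$ not restricted by (R1) as variables. By \eqref{eq:tauA}, $k=\tau(A)-\tau(A^\circ)$ is a multilinear integer polynomial. Its constant term is $\ell^\ell$. The coefficient of $\prod_{i=1}^\ell r_{i,\ell-1}$ is found by contracting the rungs at height $\ell-1$ and deleting all others. It equals $(\ell+1)(\ell-1)^\ell$. These two numbers are coprime, so $k$ is primitive, and hence $F$ is primitive and multilinear.

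Replace each variable by $2x$ or $2x+1$, for a new variable $x$, according to its prescribed parity. This substitution is invertible modulo every odd prime. The new polynomial takes odd values, because $K$ is a knot. So it is still primitive, and Lemma \ref{lem:squarefree} supplies the required parameters.
\end{proof}

Theorem \ref{thm:sharp} prescribes $\ell$ but not the square-free part of the determinant, and for a particular small determinant fewer differences may occur. For knots of different determinants, we have proved sharpness in terms of the orders $p$ and $q$, but not in terms of the numbers $a$, $b$ and $\ell$ of Corollary \ref{cor:general}. Finally, our extremal diagrams are not alternating, in contrast with Example \ref{ex:pretzel}. This suggests the following.

\begin{question}
For $\ell\geq3$, is the bound $(\ell+1)(\ell+3)$ in Theorem \ref{thm:sigdif} attained by a pair of alternating knots?
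\end{question}

\begin{thebibliography}{BBCW12}

\bibitem[BBCW12]{BBCW} M. Boileau, S. Boyer, R. Cebanu and G. Walsh, \emph{Knot commensurability and the Berge conjecture}, Geom. Topol. 16 (2012).

\bibitem[BSST40]{BSST} R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, \emph{The dissection of rectangles into squares}, Duke Math. J. 7 (1940).

\bibitem[CG86]{CG} A. Casson and C. McA. Gordon, \emph{Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986.

\bibitem[CK09]{CK} A. Champanerkar and I. Kofman, \emph{Twisting quasi-alternating links}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem[GL78]{GL} C. McA. Gordon and R. Litherland, \emph{On the signature of a link}, Invent. Math. 47 (1978).

\bibitem[HMW24]{HMW} J. Hanselman, M. Marengon and B. Wong, \emph{Correction terms of double branched covers and symmetries of immersed curves}, arXiv:2408.02857.

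\bibitem[HL24]{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, Quantum Topol. 15 (2024).

\bibitem[Ito23]{Ito} T. Ito, \emph{A note on orientation-reversing distance one surgeries on non-null-homologous knots}, and errata, arXiv:2311.08676.

\bibitem[Lee26]{Lee} S.-J. Lee, \emph{Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

\bibitem[LMV19]{LMV} T. Lidman, A. H. Moore and M. Vazquez, \emph{Distance one lens space fillings and band surgery on the trefoil knot}, Algebr. Geom. Topol. 19 (2019).

\bibitem[LO15]{LO} P. Lisca and B. Owens, \emph{Signatures, Heegaard Floer correction terms and quasi-alternating links}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem[Liv20]{Livingston} C. Livingston, \emph{Chiral smoothings of knots}, Proc. Edinb. Math. Soc. 63 (2020).

\bibitem[MO07]{MO} C. Manolescu and B. Owens, \emph{A concordance invariant from the Floer homology of double branched covers}, Int. Math. Res. Not. (2007).

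\bibitem[Mon75]{Montesinos} J. M. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, in Knots, groups, and 3-manifolds, Ann. of Math. Studies 84, 1975.

\bibitem[MV20]{MV} A. H. Moore and M. Vazquez, \emph{A note on band surgery and the signature of a knot}, Bull. Lond. Math. Soc. 52 (2020); arXiv:1806.02440.

\bibitem[NW14]{NiWu} Y. Ni and Z. Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. 267 (2014).

\bibitem[OS03]{OS:Absolutely} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem[OS05]{OS:Branched} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem[OS11]{OS:Rational} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

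\bibitem[Ras07]{Rasmussen} J. Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem[RR17]{RR} J. Rasmussen and S. D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. 322 (2017).

\bibitem[Wat12]{Watson} L. Watson, \emph{Surgery obstructions from Khovanov homology}, Selecta Math. 18 (2012).

\bibitem[WY25]{WY} Z. Wu and J. Yang, \emph{Surgeries between lens spaces of type $L(n,1)$ and the Heegaard Floer $d$-invariant}, arXiv:2504.02325.

\bibitem[Yan21]{Yang} J. Yang, \emph{Distance one surgeries on the lens space $L(n,1)$}, arXiv:2108.06199.

\bibitem[Zek15]{Zekovic} A. Zekovi\'c, \emph{Computation of Gordian distances and $H_2$-Gordian distances of knots}, Yugosl. J. Oper. Res. 25 (2015).

\bibitem[Zem19]{Zemke} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019).

\end{thebibliography}

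\end{document}
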